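# Uniform homeomorphisms of function spaces do not preserve complete metrizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a countable scattered Polish space $Z$ such that $C_p(Z)$ is uniformly homeomorphic to $C_p(\mathbb Q)$. This solves a 1997 problem of Marciszewski and Pelant in the negative. We also characterize the metrizable spaces $Y$ for which $C_p(Y)$ is a uniformly continuous image of $C_p(X)$ for some completely metrizable $X$, and the separable metrizable spaces $X$ for which such a surjection forces $Y$ to be completely metrizable.

## 1. Introduction

The spaces $X,Y,Z$ are always nonempty and metrizable. We write $C_p(X)$ for the continuous real functions on $X$ with the uniformity of pointwise convergence, and $C_p^*(X)$ for the bounded ones. Put $\mathbb N=\{1,2,\dots\}$, and let $\mathbb P$ be the space of irrationals.

**Problem** (Marciszewski–Pelant [MP]; see [M, Problem 2.18]). Let $X,Y$ be (separable) metrizable spaces, and let $\Phi:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection, or even a uniform homeomorphism. If $X$ is completely metrizable, must $Y$ be completely metrizable?

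### Previous results

- Baars, de Groot and Pelant [BGP] gave a positive answer for continuous linear surjections, for both $C_p$ and $C_p^*$.
- Marciszewski and Pelant [MP] proved that uniformly continuous surjections preserve every absolute additive or multiplicative Borel class $\alpha>1$. They left open the absolute $G_\delta$ case, which is the Problem.
- By work of Uspenskii [U], such surjections preserve compactness of metrizable spaces; see [GKM, §3].
- Arbitrary homeomorphisms of $C_p$-spaces do not preserve complete metrizability [BGMP].

Eysen, Leiderman and Valov [ELV, §4] list the Problem as a major open question. They also ask it for $C_p^*$, for scatteredness in place of completeness, and for *inversely bounded* surjections (those for which every norm-bounded sequence lifts to a norm-bounded sequence). They prove that inversely bounded uniformly continuous surjections preserve being a countable union of closed scattered sets. More recently, Krupski and Kucharski [KK] proved that isomorphisms of free Abelian topological groups preserve the hereditary Baire property of metrizable spaces.

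### New results

Let $\|f\|=\sup|f|\in[0,\infty]$. For sets $E,F$ of real functions, with their pointwise uniformities, write $E\approx F$ if for every $q>1$ there is a uniform homeomorphism $\Phi:E\to F$ such that
$$q^{-1}\|f\|\le\|\Phi f\|\le q\|f\|\qquad(f\in E).$$
This is a variant of a relation used in [G1, GKM].

**Theorem A.** There is a countable completely metrizable space $Z$, with empty third Cantor–Bendixson derivative, such that $C_p(Z)\approx C_p(\mathbb Q)$. Moreover, $C_p(\mathbb P)\approx C_p(\mathbb P\times\mathbb Q)$.

These uniform homeomorphisms are inversely bounded and restrict to uniform homeomorphisms of the $C_p^*$-spaces. So the Problem and the three variants above all have negative answers, even for countable spaces. The hereditary Baire property is not preserved either.

The next two theorems determine the extent of the failure.

**Theorem B.** For a metrizable space $Y$, the following are equivalent.

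1. $Y$ is a countable union of closed completely metrizable subspaces.
2. $C_p(X)\approx C_p(X\oplus Y)$ for some completely metrizable $X$.
3. $C_p(Y)$ is a uniformly continuous image of $C_p(X)$ for some completely metrizable $X$.

If $Y$ is countable or separable, $X$ can be chosen with the same property.

The new implication is (1)⇒(2). The implication (3)⇒(1) is implicit in the support theory of [G2, MP], and we include a proof.

**Theorem C.** For a separable metrizable space $X$, the following are equivalent.

1. The set of points of $X$ with no compact neighbourhood is compact (possibly empty).
2. Every metrizable $Y$ for which $C_p(Y)$ is a uniformly continuous image of $C_p(X)$ is completely metrizable.
3. $C_p(\mathbb Q)$ is not a uniformly continuous image of $C_p(X)$.

Corollary 6.2 also answers two questions of Górak, Krupski and Marciszewski on supports.

### Method

A *compact resolution swallowing compact sets* is a family $(B_\alpha)_{\alpha\in\mathbb N^{\mathbb N}}$ of compact sets, increasing in the coordinatewise order, such that every compact set lies in some $B_\alpha$. Christensen's theorem [C] says that a separable metrizable space has such a family if and only if it is completely metrizable.

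Theorem C uses an idea of Gabriyelyan and Kąkol [GK, §§2–3]. They treat equicontinuity on a $\sigma$-compact space as countably many separate conditions, one along each compact piece. They code the parameters of these conditions by a single $\alpha\in\mathbb N^{\mathbb N}$ and transport the resulting families by polars. In particular, they show that $C(\mathbb Q)$ with the compact-open topology has a compact resolution swallowing compact sets, although $\mathbb Q$ has none.

For Theorems A and B we separate the continuity conditions by a change of coordinates (§3). We then distribute them over a finite-to-one cover of the space, which turns out to be complete (§4). For Theorem C we use the same coding with a nonlinear polar (§6).

## 2. Splitting off a factor

A map between sets of functions is uniformly continuous if each of its coordinates is a Lipschitz function of finitely many coordinates. We call such a map *finitary*.

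We regard $E\times F$ as a set of functions on the disjoint union of the domains. Then $\approx$ is an equivalence relation that respects products. Call $F$ a *factor* of $E$ if $E\approx F\times H$ for some set of functions $H$. This relation is transitive.

The following device is due to Gul'ko [G1].

**Lemma 2.1.** For each $q>1$ there are Lipschitz functions $h_q,k_q:\mathbb R^2\to\mathbb R$ such that $h_q(a,\cdot)$ and $k_q(a,\cdot)$ are mutually inverse increasing bijections for every $a$, and
$$k_q(a,0)=a,\qquad h_q(a,a)=0,\qquad |h_q(a,b)|,\ |k_q(a,b)|\le\max(q|a|,|b|).$$

*Proof.* Put $k_q(a,b)=b+\operatorname{sgn}(a)\max(0,|a|-|b|/q)$. This function is $1$-Lipschitz in $a$. It is piecewise linear in $b$, with slopes between $1-1/q$ and $1+1/q$. Hence its inverse $h_q$ in the second variable exists and is jointly Lipschitz. The map $k_q(a,\cdot)$ fixes every $b$ with $|b|\ge q|a|$, so it maps $[-q|a|,q|a|]$ onto itself. The bounds follow. ∎

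**Lemma 2.2.** Let $E\subseteq\mathbb R^X$, $F\subseteq\mathbb R^Y$ and $\pi:X\to Y$. Let $\rho:E\to F$ be finitary, with $\|\rho f\|\le\|f\|$. Suppose that for all $f\in E$, $g\in F$, $q>1$ and $w\in\{h_q,k_q\}$,
$$w(g\circ\pi,f)\in E\quad\text{and}\quad\rho\big(w(g\circ\pi,f)\big)=w(g,\rho f).$$
Then $F$ is a factor of $E$.

*Proof.* Let $H=\{u\in E:\rho u=0\}$. The maps
$$f\mapsto\big(\rho f,\ h_q((\rho f)\circ\pi,f)\big),\qquad (g,u)\mapsto k_q(g\circ\pi,u)$$
are mutually inverse maps between $E$ and $F\times H$, because $h_q(\rho f,\rho f)=0$ and $k_q(g,0)=g$. Both are finitary and increase norms by a factor of at most $q$. ∎

Taking $\pi$ to be a projection and $\rho$ the restriction to a slice, we obtain:
$$C_p(X)\text{ is a factor of }C_p(X\times Y).\tag{2.1}$$

We also use Pełczyński's decomposition argument.

**Lemma 2.3.** If $E\approx E\times E$, $F\approx F\times F$, and each of $E,F$ is a factor of the other, then $E\approx F$.

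*Proof.* We have $E\approx F\times H\approx F\times F\times H\approx F\times E$. Symmetrically, $F\approx E\times F$. ∎

## 3. Separating the continuity conditions

A *filtration* of $Y$ is a sequence of closed sets $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$ with union $Y$. Fix a compatible metric $d\le1$, with the conventions $d(z,\emptyset)=1$ and $\sup\emptyset=0$. Put
$$L_n=Y_n\setminus Y_{n-1},\qquad U_n=Y\setminus Y_n,\qquad\delta_n(z)=d(z,Y_n).$$
The functions $\delta_n$ are continuous and decrease with $n$, and $\delta_n$ vanishes exactly on $Y_n$.

For the given filtration, let $S(Y)$ be the set of $g\in\mathbb R^Y$ such that, for every $n\ge1$:

- **(S1)** $g|_{L_n}$ is continuous;
- **(S2)** if $z_r\in U_n$ and $z_r\to y\in L_n$, then $g(z_r)\to0$.

Condition (S2) does not involve the value $g(y)$.

**Proposition 3.1.** For every filtration, $C_p(Y)\approx S(Y)$.

The corresponding splitting along a single closed set is known [GKM, §2]. We iterate it infinitely often, using local estimates to control the result.

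*Proof.* **Step 1: extension operators.** We construct linear maps $e_n:\mathbb R^{L_n}\to\mathbb R^{U_{n-1}}$ with the following properties.

- **(E1)** $e_n$ is finitary, $e_nu$ extends $u$, and $\|e_nu\|\le\|u\|$.
- **(E2)** If $u$ is continuous, so is $e_nu$.
- **(E3)** For $y\in Y_{n-1}$ and $z\in U_{n-1}$,
$$|e_nu(z)|\le\sup\{|u(x)|:x\in L_n,\ d(x,y)\le(1+2^{-n})d(z,y)\}.$$

If $L_n=\emptyset$, take $e_n=0$. Otherwise we use Dugundji's construction [D] with a cutoff. The open sets
$$O_x=\{z\in U_n:d(z,x)<2d(z,L_n)\},\qquad x\in L_n,$$
cover $U_n$. Choose a locally finite partition of unity $(\lambda_x)$ on $U_n$ with $\lambda_x=0$ outside $O_x$. On $U_{n-1}$ put
$$\chi(z)=\max\big(0,\ 1-2^{n+1}d(z,L_n)/\delta_{n-1}(z)\big).$$
Define $e_nu=u$ on $L_n$ and $e_nu=\chi\sum_xu(x)\lambda_x$ on $U_n$.

Property (E1) is clear, as is continuity on the open set $U_n$. If $y\in L_n$ and $\lambda_x(z)>0$, then $d(x,y)<3d(z,y)$. Since $\chi$ is continuous and equals $1$ on $L_n$, this gives (E2). If $\chi(z)\lambda_x(z)>0$ and $y\in Y_{n-1}$, then
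$$d(x,z)<2d(z,L_n)<2^{-n}\delta_{n-1}(z)\le2^{-n}d(z,y),$$
which gives (E3).

**Step 2: a change of coordinates in $\mathbb R^Y$.** Fix $q>1$ and choose $q_n>1$ with $\prod_n q_n\le q$. Abbreviate $h_{q_n},k_{q_n}$ to $h_n,k_n$. Given $f\in\mathbb R^Y$, put $f_0=f$ and define recursively
$$g|_{L_n}=f_{n-1}|_{L_n},\qquad a_n=e_n(g|_{L_n}),\qquad f_n=h_n(a_n,f_{n-1})\ \text{ on }U_{n-1}.\tag{3.1}$$
This defines $g=Tf\in\mathbb R^Y$. We have
$$f_n=0\ \text{ on }L_n,\qquad f_{n-1}=k_n(a_n,f_n)\ \text{ on }U_{n-1}.\tag{3.2}$$
Consequently, for $z\in L_m$ and $0\le n<m$,
$$f_n(z)=k_{n+1}\big(a_{n+1}(z),\,k_{n+2}(a_{n+2}(z),\dots,k_m(a_m(z),0)\dots)\big).\tag{3.3}$$

The $a_n$ depend only on $g$, so $g$ determines $f$. Conversely, given any $g\in\mathbb R^Y$, define $a_n=e_n(g|_{L_n})$, and define $f_n$ by (3.3) on $U_n$ and by $0$ on $L_n$. Then (3.2) holds, and hence so does (3.1). Thus $T$ is a bijection of $\mathbb R^Y$. It is finitary by induction in (3.1), and its inverse is finitary by (3.3).

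Lemma 2.1 and (E1) give $\|f_n\|\le q_n\|f_{n-1}\|$, so $\|g\|\le q\|f\|$. Formula (3.3) gives
$$|f_n(z)|\le q\max_{n<l\le m}|a_l(z)|\qquad(z\in L_m,\ n<m),\tag{3.4}$$
so $\|f\|\le q\|g\|$.

**Step 3: local estimates.** Fix $y\in L_n$. For $m\ge n$ and $t>0$, put
$$\sigma_m(t)=\sup\{|f_m(z)|:z\in U_m,\ d(z,y)<t\},$$
$$\gamma(t)=\sup\{|g(z)|:z\in U_n,\ d(z,y)<t\}.$$
For $m>n$, (3.1) and (E3) give $\sigma_m(t)\le q_m\sigma_{m-1}((1+2^{-m})t)$. Since $\prod_{m\ge1}(1+2^{-m})<3$ and $g=f_{m-1}$ on $L_m$, we obtain $\gamma(t)\le q\sigma_n(3t)$. In the other direction, (3.4) and (E3) give $\sigma_n(t)\le q\gamma(3t)$. Therefore
$$g\text{ satisfies (S2) at }y\iff\lim_{t\to0}\sigma_n(t)=0\iff f_n\text{ is continuous at }y.\tag{3.5}$$
The last equivalence holds because $f_n$ has domain $L_n\cup U_n$ and vanishes on $L_n$.

**Step 4: the image of $C(Y)$.** Suppose $f$ is continuous. By induction and (E2), all $g|_{L_n}$, $a_n$ and $f_n$ are continuous. So $g\in S(Y)$ by (3.5).

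Conversely, suppose $g\in S(Y)$. Then all $a_m$ are continuous. Let $y\in L_n$. By (3.5), $f_n$ is continuous at $y$. Applying (3.2) repeatedly on the open neighbourhood $U_{n-1}$ of $y$ shows that $f_{n-1},\dots,f_0=f$ are continuous at $y$. ∎

## 4. A complete cover

**Proposition 4.1.** Suppose $Y$ has a filtration by completely metrizable sets. Then there is a completely metrizable $X$ such that $C_p(Y)$ is a factor of $C_p(X)$. If $Y$ is countable or separable, so is $X$. If every $L_n$ is discrete, the third Cantor–Bendixson derivative of $X$ is empty.

*Proof.* **Step 1: the space.** For $z\in L_n$ write $\nu(z)=n$. Let
$$X=\{(z,i,j):z\in Y,\ 1\le i\le j\le\nu(z)\},\qquad\pi(z,i,j)=z.$$
Let $(b_n)$ be the standard basis of $\ell_2$, and define $\iota:X\to Y\times\mathbb N\times\ell_2\times\ell_2$ by
$$\iota(z,i,j)=\big(z,\ i,\ \delta_i(z)\,b_j,\ \delta_j(z)\,b_{\nu(z)}\big).$$
This map is injective. Indeed, if $i<\nu(z)$, the third coordinate is nonzero and determines $j$, while if $i=\nu(z)$, then $j=i$.

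Give $X$ the topology that makes $\iota$ an embedding. Then $X$ is metrizable, and it is countable or separable when $Y$ is. The map $\pi$ is continuous. We give $X$ the filtration $X_n=\pi^{-1}(Y_n)$.

For fixed $i\le j\le n$, the map $z\mapsto(z,i,j)$ embeds $L_n$ in $X$. We call its image a *sheet*. Each sheet is completely metrizable, because $L_n$ is open in $Y_n$.

**Step 2: completeness.** Partition $X$ into
$$X^0=\{i=j=\nu(z)\},\qquad X^1=\{i<j=\nu(z)\},\qquad X^2=\{i\le j<\nu(z)\}.$$
The index $i$ is locally constant on $X$. Each ray $\{tb_n:t>0\}$ is relatively open in the union of these rays. Hence the third coordinate of $\iota$ shows that $j$ is locally constant on $X^1\cup X^2$, and the fourth shows that $\nu(z)$ is locally constant on $X^2$.

Thus each of $X^0,X^1,X^2$ is a topological sum of sheets, and so is completely metrizable. Each is therefore a $G_\delta$ set in a metric completion of $X$. A finite union of $G_\delta$ sets is $G_\delta$, so $X$ is completely metrizable.

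The sets $X^2$ and $X^1\cup X^2$ are open, being the sets where the fourth and third coordinates, respectively, are nonzero. If every $L_n$ is discrete, then $X^0,X^1,X^2$ are discrete. In that case $X'\subseteq X^0\cup X^1$, $X''\subseteq X^0$ and $X'''=\emptyset$.

**Step 3: lifting sequences.** For $1\le m\le\nu(z)$, put
$$A_m(z)=\{(z,i,j)\in X:m\in\{i,j\}\}.$$
These finite sets have two properties.

**(a)** Any two of the sets $A_m(z)$ with the same $z$ intersect. Indeed, $(z,l,m)\in A_l(z)\cap A_m(z)$ for $l\le m$.

**(b)** Suppose $z_r\in U_m$, $z_r\to y\in L_m$ and $x_r\in A_m(z_r)$. Then a subsequence of $(x_r)$ converges to a point of $\pi^{-1}(y)$.

To prove (b), write $x_r=(z_r,i_r,j_r)$. Since $i_r\le m$, we may assume that $i_r=i$ is constant. Since $j_r\ge m$, we have $\delta_{j_r}(z_r)\le\delta_m(z_r)\to0$. If $i=m$, then
$$\iota(x_r)\to(y,m,0,0)=\iota(y,m,m).$$
If $i<m$, then $j_r=m$ for all $r$, and
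$$\iota(x_r)\to(y,i,\delta_i(y)b_m,0)=\iota(y,i,m).$$

**Step 4: the splitting.** For $f\in S(X)$ define
$$\rho f(z)=\min_{1\le m\le\nu(z)}\ \max_{x\in A_m(z)}f(x).$$
(Such min–max functionals are familiar from the theory of linked systems and superextensions.) The map $\rho$ is finitary, and $\|\rho f\|\le\|f\|$.

By (a), $\max_{A_l(z)}f\ge\min_{A_m(z)}f$ for all $l,m\le\nu(z)$. So $\rho f(z)$ lies between the minimum and the maximum of $f$ on each $A_m(z)$. In particular,
$$|\rho f(z)|\le\max_{A_m(z)}|f|\qquad\text{for every }m\le\nu(z).\tag{4.1}$$

We claim that $\rho f\in S(Y)$. On $L_n$ it is a fixed finite min–max of the continuous functions $z\mapsto f(z,i,j)$, so (S1) holds. If (S2) failed, there would be $\varepsilon>0$ and $z_r\in U_m$ with $z_r\to y\in L_m$ and $|\rho f(z_r)|\ge\varepsilon$. By (4.1), choose $x_r\in A_m(z_r)$ with $|f(x_r)|\ge\varepsilon$. These points lie outside $X_m$. By (b), a subsequence converges to a point of $X_m\setminus X_{m-1}$. This contradicts (S2) for $f$ and proves the claim.

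Now let $g\in S(Y)$ and $w\in\{h_q,k_q\}$. Continuity of $\pi$ gives $g\circ\pi\in S(X)$. Since $w$ is continuous and $w(0,0)=0$, we have $w(g\circ\pi,f)\in S(X)$. The increasing function $w(g(z),\cdot)$ commutes with finite minima and maxima, so
$$\rho\big(w(g\circ\pi,f)\big)=w(g,\rho f).$$
By Lemma 2.2, $S(Y)$ is a factor of $S(X)$. Proposition 3.1, applied to both spaces, completes the proof. ∎

## 5. The counterexamples

**Proof of Theorem A.** We use two classical characterizations (see [vM, §1.9]). Every countable metrizable space without isolated points is homeomorphic to $\mathbb Q$ (Sierpiński). Every zero-dimensional, nowhere locally compact Polish space is homeomorphic to $\mathbb P$ (Alexandrov–Urysohn).

Enumerate $\mathbb Q=\{y_1,y_2,\dots\}$ without repetition, and filter it by $\{y_1,\dots,y_n\}$. Let $X$ be given by Proposition 4.1, and put $Z=\mathbb N\times X$. Then $Z$ is countable and completely metrizable, and $Z'''=\emptyset$.

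By Proposition 4.1 and (2.1), $C_p(\mathbb Q)$ is a factor of $C_p(Z)$. Since $Z\times\mathbb Q$ is homeomorphic to $\mathbb Q$, (2.1) also shows that $C_p(Z)$ is a factor of $C_p(\mathbb Q)$. Each of $Z$ and $\mathbb Q$ is homeomorphic to the sum of two copies of itself. Lemma 2.3 gives $C_p(Z)\approx C_p(\mathbb Q)$.

Next filter $\mathbb P\times\mathbb Q$ by $\mathbb P\times\{y_1,\dots,y_n\}$, and let $X$ be the Polish space constructed in Proposition 4.1. Each sheet is a copy of $\mathbb P$. It is closed in $X$, being the graph of a continuous function over the closed set $L_n$. By the countable closed sum theorem, $X$ is zero-dimensional. Hence $X\times\mathbb P$ is homeomorphic to $\mathbb P$.

Proposition 4.1 and (2.1) now show that each of $C_p(\mathbb P)$ and $C_p(\mathbb P\times\mathbb Q)$ is a factor of the other. Lemma 2.3 applies again. ∎

**Proof of Theorem B, (1)⇒(2)⇒(3).** Assume (1). Taking finite unions, we see that $Y$, and hence $\mathbb N\times Y$, has a filtration by completely metrizable sets. Proposition 4.1 gives a completely metrizable $X$, countable or separable if $Y$ is, such that
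$$C_p(X)\approx C_p(\mathbb N\times Y)\times H\approx C_p(Y)\times C_p(\mathbb N\times Y)\times H\approx C_p(Y)\times C_p(X).$$
This is (2). Composing with the projection onto $C_p(Y)$ gives (3). ∎

## 6. Nonlinear polars

Let $\Phi:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection. Following Gul'ko [G2], for $p\in\mathbb N$ we say that a finite set $K\subseteq X$ *$p$-controls* $y\in Y$ if
$$|f-g|<1\text{ on }K\ \Longrightarrow\ |\Phi f(y)-\Phi g(y)|\le p.$$
Uniform continuity, together with subdivision of the segment from $f$ to $g$, shows that every $y$ is $p$-controlled by some finite $K$ for some $p$. Such a $K$ is nonempty because $\Phi$ is onto. Subdivision also gives, for $N\in\mathbb N$,
$$|f-g|<N\text{ on }K\ \Longrightarrow\ |\Phi f(y)-\Phi g(y)|\le Np.\tag{6.1}$$

Define the *polar* of $A\subseteq X$ by
$$A^\circ=\big\{y\in Y:\ \sup\{|\Phi f(y)|:f\in C(X),\ |f|\le r\text{ on }A\}<\infty\text{ for all }r\in\mathbb N\big\}.$$
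The set $A^\circ$ increases with $A$. By (6.1), it contains every point controlled by a finite subset of $A$.

**Lemma 6.1.** Let $A_1,A_2,\dots$ be subsets of $X$.

**(a)** If every $f\in C(X)$ is bounded on some $A_n$, then $\bigcap_nA_n^\circ$ has compact closure. In particular, the polar of a compact set has compact closure.

**(b)** If the $A_n$ increase and their interiors cover $X$, then every compact $B\subseteq Y$ lies in some $A_n^\circ$.

*Proof.* (a) We adapt the diagonal argument of [GKM, §3]. Enumerate the sets $\{f\in C(X):|f|\le r\text{ on }A_n\}$, for $r,n\in\mathbb N$, as $E_1,E_2,\dots$. They cover $C(X)$. If the conclusion fails, $\bigcap_nA_n^\circ$ contains distinct points $z_1,z_2,\dots$ forming a closed discrete subset of $Y$. Choose $g\in C(Y)$ with
$$g(z_l)>\sup_{f\in E_l}|\Phi f(z_l)|\quad\text{for all }l.$$
Then $g$ is not in the range of $\Phi$, a contradiction.

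(b) Let $E$ be the space of continuous functions that are bounded on each $A_n$, with the seminorms $\sup_{A_n}|f|$. Convergence in $E$ implies locally uniform convergence, so $E$ is a Fréchet space. The sets $\{f\in E:|\Phi f|\le m\text{ on }B\}$, $m\in\mathbb N$, are closed and cover $E$. By Baire's theorem, one of them has an interior point $f_0$. Hence there are $m,n$ such that
$$|\Phi(f_0+v)|\le m\text{ on }B$$
for every bounded $v\in C(X)$ vanishing on $A_n$.

Let $y\in B$ be $p$-controlled by $K$, and let $f\in C(X)$ satisfy $|f|\le r$ on $A_n$. The function $u=f-\max(-r,\min(f,r))$ vanishes on $A_n$, and $|f-u|\le r$. Truncating $u$ at $\pm\max_K|u|$ gives a bounded $v$ that vanishes on $A_n$ and agrees with $u$ on $K$. For an integer $N>r+\max_K|f_0|$, (6.1) applied to $f$ and $f_0+v$ gives $|\Phi f(y)|\le m+Np$. This bound does not depend on $f$, so $y\in A_n^\circ$. ∎

### Proof of Theorem C

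Let $K$ be the closed set of points of $X$ with no compact neighbourhood.

**(1)⇒(2).** The space $Y$ is separable, because continuous maps do not raise network weight and $nw(C_p(Y))=nw(Y)$, and likewise for $X$ [A, I.1.3].

Let $V_n$ be the open $1/n$-neighbourhood of $K$, which is empty if $K$ is. Since $X\setminus K$ is open, locally compact and separable, there are compact sets $C_1\subseteq C_2\subseteq\cdots$ whose interiors cover it. For $\alpha\in\mathbb N^{\mathbb N}$ put
$$B_\alpha=\overline{\bigcap_n\,(V_n\cup C_{\alpha(n)})^\circ}.$$
This family is increasing. As $K$ is compact, every $f\in C(X)$ is bounded on some $V_n$, and hence on $V_n\cup C_{\alpha(n)}$. By Lemma 6.1(a), $B_\alpha$ is compact.

Let $B\subseteq Y$ be compact. For each $n$, apply Lemma 6.1(b) to the sequence $(V_n\cup C_l)_l$ to find $\alpha(n)$ with $B\subseteq(V_n\cup C_{\alpha(n)})^\circ$. Then $B\subseteq B_\alpha$. By Christensen's theorem, $Y$ is completely metrizable.

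**(2)⇒(3)** is immediate.

**(3)⇒(1).** Suppose $K$ is not compact. Choose distinct points $x_m\in K$, $m\in\mathbb N$, with a discrete family of closed neighbourhoods $W_m$.

Every neighbourhood of $x_m$ contains an infinite closed discrete subset of $X$ that misses $x_m$, and such a set has positive distance from $x_m$. We can therefore choose pairwise disjoint infinite sets $D_{m,l}\subseteq W_m\setminus\{x_m\}$, $l\in\mathbb N$, each closed and discrete in $X$, with $D_{m,l}$ inside the $1/l$-ball about $x_m$.

Enumerate and filter $\mathbb Q$ as in §5. Choose distinct points $x_{m,n}$, for $n\ge m$, such that
$$x_{m,m}\in D_{m,1},\qquad x_{m,n}\in D_{m,\lceil1/|y_n-y_m|\rceil}\quad(n>m).$$
The set $F$ of all the points $x_m$ and $x_{m,n}$ is closed in $X$, and each $x_{m,n}$ is isolated in $F$. For any sequence $n_r>m$,
$$x_{m,n_r}\to x_m\iff y_{n_r}\to y_m.\tag{6.2}$$

For $f\in C(X)$, put $v_{m,n}=f(x_{m,n})-f(x_m)$. Let $\Theta f(y_n)$ be the point nearest to $0$ in the interval
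$$\big[\min_{m\le n}v_{m,n},\ \max_{m\le n}v_{m,n}\big].$$
The map $\Theta$ is finitary, and $|\Theta f(y_n)|\le|v_{m,n}|$ for all $m\le n$. By (6.2), $\Theta f\in S(\mathbb Q)$.

Given $g\in S(\mathbb Q)$, set $f(x_m)=0$ and $f(x_{m,n})=g(y_n)$. By (6.2), $f$ is continuous on $F$. Any continuous extension to $X$ satisfies $\Theta f=g$. So $\Theta$ maps $C_p(X)$ onto $S(\mathbb Q)\approx C_p(\mathbb Q)$, and (3) fails. ∎

### Proof of Theorem B, (3)⇒(1)

We use two standard facts about metrizable spaces [E, §§3.7, 3.9, 4.3]. A continuous map under which compact sets have compact preimages is perfect. The domain of a perfect surjection is completely metrizable if and only if its range is.

Let $X$ be completely metrizable and $\Phi$ as above. For $p,n\in\mathbb N$, put
$$G_{p,n}=\{(y,x_1,\dots,x_n)\in Y\times X^n:\{x_1,\dots,x_n\}\ p\text{-controls }y\}.$$
This set is closed, since a pair $f,g$ witnessing failure of control at a point also witnesses it nearby. If $A\subseteq X$ is compact, the part of $G_{p,n}$ over $A^n$ is a closed subset of $\overline{A^\circ}\times A^n$, and so is compact by Lemma 6.1(a). Thus the projection $G_{p,n}\to X^n$ is perfect, with closed range, and $G_{p,n}$ is completely metrizable.

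Let $Y_{p,n}$ be the projection of $G_{p,n}$ to $Y$, and put $Y_{p,0}=\emptyset$. These sets increase with $n$, and together they cover $Y$.

*Claim.* Suppose $(z_r,\mathbf x_r)\in G_{p,n}$, $z_r\to y$, and $(\mathbf x_r)$ has no convergent subsequence. Then $y\in Y_{p,n-1}$.

Pass to a subsequence so that each coordinate sequence of $(\mathbf x_r)$ either converges or has no cluster point. Let $K$ be the set of limits, so that $|K|<n$. Suppose $|f-g|<1$ on $K$, and let $\varepsilon>0$. By continuity of $\Phi$, there is a finite $K'\supseteq K$ such that $|\Phi g'(y)-\Phi g(y)|<\varepsilon$ whenever $g'=g$ on $K'$.

After discarding finitely many $r$, the terms of the divergent coordinate sequences form a closed set $D$ disjoint from $K'$. Choose $g'\in C(X)$ equal to $g$ on $K'$ and to $f$ on $D$. For large $r$, we have $|f-g'|<1$ at every coordinate of $\mathbf x_r$, so $|\Phi f(z_r)-\Phi g'(z_r)|\le p$. In the limit we get $|\Phi f(y)-\Phi g(y)|\le p+\varepsilon$. Hence $K$ $p$-controls $y$, which proves the Claim.

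The Claim shows that each $Y_{p,n}$ is closed. It also shows that the projection from the open subset $\{(y,\mathbf x)\in G_{p,n}:y\notin Y_{p,n-1}\}$ of $G_{p,n}$ onto $Y_{p,n}\setminus Y_{p,n-1}$ is perfect. So each $Y_{p,n}\setminus Y_{p,n-1}$ is completely metrizable and $F_\sigma$ in $Y$. It is therefore a countable union of completely metrizable sets that are closed in $Y$. These differences cover $Y$, which proves (1). ∎

### Supports

The *Gul'ko support* $K(y)$ is the smallest finite set that $p$-controls $y$ for some $p$ [G2]. Górak, Krupski and Marciszewski [GKM, end of §3] ask whether $K(B)=\bigcup_{y\in B}K(y)$ is bounded whenever $B$ is bounded, and whether this holds at least for convergent sequences $B$. Here a set is *bounded* if every continuous function is bounded on it. In a metrizable space this means that its closure is compact. Both answers are negative.

**Corollary 6.2.** Let $Z$ be as in Theorem A. For every uniform homeomorphism $\Phi:C_p(Z)\to C_p(\mathbb Q)$, there is a convergent sequence $B\subseteq\mathbb Q$ such that $K(B)$ is unbounded.

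*Proof.* Suppose not. Then $K(B)$ is bounded for every compact $B$. Otherwise we could choose $f\in C(Z)$ and $z_n\in B$ with $\max_{K(z_n)}|f|>n$, and pass to a convergent subsequence.

Let $(C_\alpha)$ be a compact resolution swallowing compact sets in the Polish space $Z$. Every compact $B\subseteq\mathbb Q$ satisfies $K(B)\subseteq C_\alpha$ for some $\alpha$, and hence $B\subseteq C_\alpha^\circ$. By Lemma 6.1(a), the closures of the sets $C_\alpha^\circ$ form a compact resolution of $\mathbb Q$ swallowing compact sets. This contradicts Christensen's theorem. ∎
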